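\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}

\title{A covering argument and linear independence of $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g$ be a non-zero periodic function on the integers. We give a short proof
that the numbers $\sum_{t\geq 1} g(t)t^{-j}$, with $2\leq j\leq a$ and $j$ of
prescribed parity, span a $\Q$-vector space of dimension at least
$\frac{1+o(1)}{1+\log 2}\log a$. This contains the main theorem of Fischler's
paper \emph{Shidlovsky's multiplicity estimate and irrationality of zeta
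values}, with the better constant that he obtained later. We remove a pair of
zeros from the usual rational function, so that the associated series is very
close to one of its terms. A counting argument then bounds the dimension. The
proof needs no multiplicity estimate, no saddle point and no linear
independence criterion.
\end{abstract}

\bigskip

\noindent MSC 2020: 11J72 (Primary); 11M06 (Secondary).

\section{Introduction}

Ball and Rivoal \cite{BR,Rivoal} proved that the odd zeta values span an
infinite-dimensional $\Q$-vector space. They constructed small linear forms in
these numbers and applied Nesterenko's criterion \cite{Nesterenko}, which
requires a lower bound on the forms. When $\zeta$ is replaced with a Dirichlet
$L$-function, the construction goes through, but the terms of the series cancel
and the lower bound becomes the main difficulty.

Our purpose is to show that a small change in the construction removes this
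difficulty. We obtain a short proof of the following result, which is the main
theorem of Fischler's paper \cite[\S 4.1, Theorem 6]{F1}.

\begin{Th}\label{thmain}
Let $f:\N\to\C$ be periodic of period $N\geq1$, and not identically zero. Fix
$p\in\{0,1\}$ and $z_0\in\{1,e^{i\pi/N}\}$. For $j\geq1$ write
$\xi_j=\sum_{t\geq1}f(t)z_0^t\,t^{-j}$, with the convention $\xi_1=0$ when
$z_0=1$. Then, as $a\to\infty$,
$$\dim_\Q\Span_\Q\{\xi_j:\ 1\leq j\leq a,\ j\equiv p \bmod 2\}
\geq\frac{1+o(1)}{N+\log2}\log a.$$
\end{Th}

The necessary assumption $f\neq0$ is implicit in \cite{F1}. The case $z_0=1$ is
due to Nishimoto \cite{Nishimoto}, who handled the cancellations with the saddle
point method. Fischler uses Siegel's criterion instead of Nesterenko's. To
obtain independent linear forms he relates the construction to a Pad\'e
approximation problem, and generalizes Shidlovsky's lemma by means of
differential Galois theory. We neither use nor reprove these multiplicity
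estimates.

\bigskip

At no extra cost, our argument gives a constant that does not depend on the
period. For a periodic function $g$ and $j\geq 2$, put
$L(g,j)=\sum_{t\geq1}g(t)t^{-j}$.

\begin{Th}\label{thunif}
Let $g:\Z\to\C$ be periodic and not identically zero, and let $p\in\{0,1\}$.
Then, as $a\to\infty$,
$$\dim_\Q\Span_\Q\{L(g,j):\ 2\leq j\leq a,\ j\equiv p \bmod 2\}
\geq\frac{1+o(1)}{1+\log2}\log a.$$
\end{Th}

This statement is also Fischler's \cite[Theorem 1]{F2}, and his proof relies
again on the multiplicity estimate of \cite{F1}. Lower bounds of order
$\sqrt{a/\log a}$ have since been proved for $\zeta$ \cite{F3} and for Dirichlet
characters of conductor not divisible by $4$ \cite{Mistiaen}; they use both
Siegel's lemma and Shidlovsky's. For real characters, Kumar and Tosi \cite{KT}
get around the cancellations by computing $p$-adic valuations, which yields many
irrational values but not their linear independence.

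\bigskip

Only the proof is new here, and it rests on two steps. First we remove a pair of
zeros from the rational function, so that each linear form is an explicit
rational number up to a very small error. Then we show that combinations of
these forms with small integer coefficients come close to every point of
$[0,1]$, and we count them. Apart from Cauchy's inequality, the only result we
quote is the prime number theorem, in the form
$\lcm(1,2,\ldots,n)=e^{n+o(n)}$.

The other ingredients are known. Up to a translation and the normalization, the
rational function $F$ we start from is that of \cite{F2}, a variant of those of
\cite{BR,Nishimoto}. The parity argument, the choice of parameters and the type
of estimates in Lemma \ref{lemcoeff} go back to \cite{BR}. The idea that zeros
placed between the poles reduce the denominators is Sprang's \cite{Sprang}, and
is used in \cite{F2}; here it takes the form of the residue formula
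\eqref{eqres}. Our counting argument shares with Nesterenko's criterion (see
\cite{FZ} for a short proof of it) the use of linear forms whose sizes decrease
in controlled steps. Such a chain, with the main parameter fixed, also appears
in J.~Li's recent work on Chowla--Milnor spaces \cite[\S 5]{Li}, where it comes
from a study of the sign changes of an integral kernel. A count of valuations
like the one in Lemma \ref{lemcoeff} is made in \cite[Lemma 4.1]{Li}.

\bigskip

We explain the idea in \S\ref{secBR} on the example of $\zeta$. The complete
proof, which does not depend on this outline, is given in \S\ref{secproof}.

\section{The case of the Ball-Rivoal theorem}\label{secBR}

Let $a$ be a large odd integer, $r=\lfloor a/(\log a)^2\rfloor$, and
$$F(t)=\frac{(2n)!^{a+1}}{n!^{2r}}\cdot
\frac{\prod_{k=-rn}^{rn}(t-k)}{\prod_{h=-n}^{n}(t-h)^{a+1}}.$$
The series $\sum_{t>n}F(t)$ is a linear form in $1,\zeta(3),\ldots,\zeta(a)$.
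Once denominators are cleared, its coefficients are at most about $\beta^n$,
where $\log\beta\sim2(1+\log2)a$. Since $F$ vanishes at $n+1,\ldots,rn$, the
series itself is at most about $\alpha^n$, where $\log\alpha\sim-2a\log a$.

Now divide $F(t)$ by $t^2-m^2$, where $m$ is an integer with $n<m\leq rn$. The
parity of $F$ is preserved, and so are the estimates on the coefficients and on
the terms with $t>rn$. However the term $t=m$ is no longer zero:
$$\Lambda_m=\sum_{t>n}\frac{F(t)}{t^2-m^2}
=\frac{F'(m)}{2m}+O(\alpha^ne^{o(n)}).$$
The number $|F'(m)|/2m$ is a quotient of factorials. As $m$ runs from $n+1$ to
$rn$, it goes from at least $n^{-O(1)}$ to at most about $\alpha^n$, and at each
step it is divided by at most $n^{O(1)}$. By successive Euclidean divisions,
each point of $[0,1]$ therefore lies within about $\alpha^n$ of a sum
$\sum_m b_m\Lambda_m$ with integers $|b_m|\leq n^{O(1)}$. If
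$1,\zeta(3),\ldots,\zeta(a)$ span a space of dimension $D$, these sums take at
most about $\beta^{Dn}$ values. Hence $\alpha\beta^D\geq1$, which is the
Ball-Rivoal theorem.

The terms with $t>rn$ are only bounded in absolute value, so it makes no
difference if they are multiplied by a periodic function.

\section{Proof of the main theorem}\label{secproof}

We reduce both theorems to Proposition \ref{prop} in \S\ref{subsecstat}. The
linear forms are constructed in \S\ref{subsecconstr} and estimated in
\S\S\ref{subsecarith} and \ref{subsecasy}. The count in \S\ref{subseccover}
completes the proof.

\subsection{A quantitative statement and its consequences}\label{subsecstat}

\begin{Prop}\label{prop}
Let $g:\Z\to\C$ be periodic of period $T\geq1$, and not identically zero. Let
$a$ and $r$ be integers with $8T\leq r\leq a$, and put
$$\alpha=(12eT)^{2r}(8T/r)^{2(a-r)},\qquad \beta=(2e)^{2a+8}(2er)^{2r}.$$
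Then the dimension $D$ of the $\Q$-vector space spanned by the numbers
\begin{equation}\label{eqgen}
g(1),\ldots,g(T)\quad\mbox{and}\quad
L(g,j)\ \mbox{ with }\ 2\leq j\leq a,\ j\equiv a\bmod2,
\end{equation}
satisfies $\alpha\beta^D\geq1$.
\end{Prop}

To deduce Theorem \ref{thunif} we may assume that $a\equiv p\bmod2$, replacing
$a$ with $a-1$ if necessary. Take $r=\lfloor a/(\log a)^2\rfloor$. As
$a\to\infty$ we have $\log\alpha\sim-2a\log a$ and $\log\beta\sim2(1+\log2)a$,
so the dimension in Theorem \ref{thunif} is at least
$$D-T\geq-\frac{\log\alpha}{\log\beta}-T=\frac{1+o(1)}{1+\log2}\log a.$$

Theorem \ref{thmain} follows by taking $g(t)=f(t)z_0^t$, extended to $\Z$ with
period $2N$. Indeed $\xi_j=L(g,j)$ for $j\geq2$, and $N\geq 1$. Taking for $g$ a
Dirichlet character gives also Theorems 3 and 4 of \cite{F1}.

\subsection{Construction of the linear forms}\label{subsecconstr}

From now on $g$, $T$, $a$, $r$ are fixed as in Proposition \ref{prop}. Dividing
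$g$ by a non-zero complex number does not change $D$, so we assume that
$g(\lambda)=1$ for some $\lambda\in\{1,\ldots,T\}$. For an integer $n\geq1$ and
a set $S\subset\{-rn,\ldots,rn\}$ with at most three elements, let
$$A_S(t)=\frac1{n!^{2r}}\prod_{\substack{-rn\leq k\leq rn\\ k\notin S}}(t-k),
\qquad B(t)=\frac{(2n)!}{\prod_{h=-n}^n(t/T-h)},
\qquad F_S=A_S\,B^{a+1}.$$
When $T=1$, $F_\emptyset$ is the function $F$ of \S\ref{secBR}. Since
$n!\geq(n/e)^n$, we have
\begin{equation}\label{eqA}
|A_S(t)|\leq(|t|+rn)\Big(\frac{e(|t|+rn)}{n}\Big)^{2rn}
\quad\mbox{for any }t\in\C.
\end{equation}

Let $I$ be the set of integers $m\equiv\lambda\bmod T$ such that $Tn<m\leq rn$.
For $m\in I$ we put
$$R_m=F_{\{m,-m\}},\qquad w_m=R_m(m),\qquad
\Lambda_m=\sum_{t=Tn+1}^\infty g(t)R_m(t).$$
The series converges because $\deg R_m=2rn-1-(2n+1)(a+1)\leq-2$. The function
$R_m$ vanishes at all integers $t\neq m$ with $Tn<t\leq rn$, and $g(m)=1$.
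Therefore
\begin{equation}\label{eqterm}
\Lambda_m=w_m+\sum_{t>rn}g(t)R_m(t).
\end{equation}

\bigskip

Let us express $\Lambda_m$ in terms of the numbers \eqref{eqgen}. Since
$A_{\{m,-m\}}$ vanishes at each pole of $B$, we have a partial fraction
expansion
$$R_m=\sum_{h=-n}^nG_h,\qquad G_h(t)=\sum_{j=1}^a\frac{c_{j,h}}{(t-Th)^j}.$$
Put $C_j=\sum_hc_{j,h}$. Then $C_1=0$ because $\deg R_m\leq-2$. Both
$A_{\{m,-m\}}$ and $B$ are odd, so $R_m(-t)=(-1)^aR_m(t)$. This gives
$c_{j,-h}=(-1)^{a+j}c_{j,h}$, and $C_j=0$ if $j\not\equiv a\bmod2$.

By periodicity of $g$ we have, as $M\to\infty$ with $n$ fixed,
$$\sum_{t=Tn+1}^Mg(t)G_h(t)=\sum_{j=1}^ac_{j,h}\sum_{s=1}^{M}\frac{g(s)}{s^j}
-\sum_{k=Th+1}^{Tn}g(k)G_h(k)+O(1/M);$$
the error term comes from summing up to $s=M$ rather than $s=M-Th$. For
$Th<k\leq Tn$, the expansion
$\frac{1}{k-t}=\sum_{j\geq1}\frac{(t-Th)^{j-1}}{(k-Th)^j}$ around $t=Th$ shows
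that
\begin{equation}\label{eqres}
G_h(k)=\Res_{t=Th}\frac{R_m(t)}{k-t}=-\Res_{t=Th}F_{\{m,-m,k\}}(t).
\end{equation}
Summing over $h$ and letting $M\to\infty$, we obtain
\begin{equation}\label{eqform}
\Lambda_m=\sum_{\substack{2\leq j\leq a\\ j\equiv a\bmod2}}C_j\,L(g,j)
+\sum_{h=-n}^n\ \sum_{k=Th+1}^{Tn}g(k)\Res_{t=Th}F_{\{m,-m,k\}}(t).
\end{equation}

\subsection{Arithmetic properties}\label{subsecarith}

Let $d=\lcm(1,2,\ldots,2n)$ and $\delta=d^{a+4}$. Below, the symbols $o(n)$ and
$O(\cdot)$ refer to $n\to\infty$, and depend only on $g$, $T$, $a$ and $r$.

\begin{Lem}\label{lemcoeff}
For any $m\in I$, the number $\delta\Lambda_m$ is a linear combination of the
numbers \eqref{eqgen} with integer coefficients of absolute value at most
$\beta^ne^{o(n)}$.
\end{Lem}

\begin{proof}
Let $c$ be the coefficient of $(t-Th)^{-j}$ in the Laurent expansion of some
$F_S$ at $Th$, where $|h|\leq n$ and $1\leq j\leq a+1$. By \eqref{eqform}, each
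coefficient of $\Lambda_m$ is a sum of $O(n^2)$ such numbers. So it is enough to
prove that $\delta c\in\Z$ and $|\delta c|\leq\beta^ne^{o(n)}$.

Substitute $t=Th+TdX$. Each factor $t-k$ is then divisible in $\Z[X]$ by
$\gcd(Th-k,d)$. A prime power $\ell^\nu\leq2n$ divides at least
$2r\lfloor n/\ell^\nu\rfloor-3$ of the integers $Th-k$ with $|k|\leq rn$ and
$k\notin S$. Summing over $\nu$, we see that the product of these gcd's has
$\ell$-adic valuation at least $2r\,v_\ell(n!)-3v_\ell(d)$. Hence
$d^3A_S(t)\in\Z[X]$. Moreover
$$d\cdot X\cdot B(t)=\pm\binom{2n}{n+h}
\prod_{\substack{|h'|\leq n\\ h'\neq h}}
\Big(1+\frac{d}{h-h'}X\Big)^{-1}\in\Z[[X]].$$
Thus $\delta F_S(t)$ is a Laurent series in $X$ with integer coefficients. The
coefficient of $X^{-j}$ is $\delta c\,(Td)^{-j}$, so that $\delta c\in\Z$.

Now let $t$ lie on the circle $|t-Th|=T/2$. Then $|t|\leq rn$, and \eqref{eqA}
gives $|A_S(t)|\leq2rn(2er)^{2rn}$. We also have $|t/T-h'|\geq|h-h'|-\frac12$
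for $h'\neq h$, and $\prod_{i=1}^{q}(i-\frac12)\geq q!/(4n)$ for
$0\leq q\leq2n$. Therefore
$$|B(t)|\leq2(4n)^2\binom{2n}{n+h}\leq32n^24^n.$$
Cauchy's inequality yields $|c|\leq\big(4^{a+1}(2er)^{2r}\big)^ne^{o(n)}$. Since
$\delta=e^{(2a+8)n+o(n)}$ by the prime number theorem, the lemma follows.
\end{proof}

\subsection{Asymptotic properties}\label{subsecasy}

Put $K=(2rn)^{a+2}$ and $\varepsilon=6(4Tn)^3\alpha^n\max|g|$.

\begin{Lem}\label{lemsize}
\begin{itemize}
\item[$(i)$] We have $|w_{\min I}|\geq1/K$, and $|w_{m+T}|\geq|w_m|/K$ whenever
$m$ and $m+T$ belong to $I$.
\item[$(ii)$] We have $|w_{\max I}|\leq\varepsilon$, and
$|\Lambda_m-w_m|\leq\varepsilon$ for any $m\in I$.
\end{itemize}
\end{Lem}

\begin{proof}
$(i)$ The function $B$ is positive and decreasing on $(Tn,+\infty)$, and
$$|w_m|=\frac{(rn+m)!\,(rn-m)!}{n!^{2r}}\cdot\frac{B(m)^{a+1}}{2m}.$$
The first quotient increases with $m\in\{0,\ldots,rn\}$, and is at least $1$
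when $m=0$. For $m=\min I=Tn+\lambda$ we have
$B(m)\geq B(Tn+T)=\frac1{2n+1}\geq\frac1{2rn}$ and $2m\leq2rn$, which proves the
first inequality. The second one follows from
$$\frac{m+T}{m}\leq2\qquad\mbox{and}\qquad
\frac{B(m)}{B(m+T)}=\frac{m+T+Tn}{m-Tn}\leq2rn.$$

$(ii)$ Let $t\geq rn/2$ and $\rho=4Tn/t$, so that $\rho\leq8T/r\leq1$. Each
factor $t/T-h$ is at least $t/(2T)$, whence $B(t)\leq\rho^{2n+1}$. Since
$t+rn\leq3t$, Eq.~\eqref{eqA} gives $|A_S(t)|\leq3t(12eT/\rho)^{2rn}$. Therefore
$$|R_m(t)|\leq3t\,(12eT)^{2rn}\rho^{2(a-r)n+3}\leq3(4Tn)^3\alpha^n\,t^{-2}.$$
Summing over the integers $t\geq rn/2$, we get
$\sum_{t\geq rn/2}|g(t)R_m(t)|\leq\varepsilon$ for any $m\in I$. Both assertions
follow, using $\max I>rn-T\geq rn/2$ and Eq.~\eqref{eqterm}.
\end{proof}

\subsection{The covering argument}\label{subseccover}

We can now prove Proposition \ref{prop}. Write $I=\{m_1<\cdots<m_J\}$, so that
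$J\leq rn$, and consider the finite set of complex numbers
$$E=\Big\{\sum_{i=1}^Jb_i\Lambda_{m_i}:\ b_i\in\Z,\ |b_i|\leq K\Big\}.$$

The numbers \eqref{eqgen} generate a free $\Z$-module of rank $D$, which does
not depend on $n$; fix a basis of it. Since $JK=e^{o(n)}$, Lemma \ref{lemcoeff}
shows that the elements of $\delta E$ belong to this module, and have
coordinates at most $\beta^ne^{o(n)}$ in absolute value. Hence
\begin{equation}\label{eqcount}
\#E\leq\beta^{Dn}e^{o(n)}.
\end{equation}

On the other hand, let $x_0\in[0,1]$. For $i=1,\ldots,J$ perform the Euclidean
division
$$x_{i-1}=q_i|w_{m_i}|+x_i,\qquad q_i\in\Z,\quad 0\leq x_i<|w_{m_i}|.$$
Part $(i)$ of Lemma \ref{lemsize} shows that $0\leq q_i\leq K$. Let
$b_i=\pm q_i$, with the sign of $w_{m_i}$. Then $x_0=\sum_ib_iw_{m_i}+x_J$, and
part $(ii)$ gives
$$\Big|x_0-\sum_{i=1}^Jb_i\Lambda_{m_i}\Big|\leq(1+JK)\,\varepsilon.$$
So the closed discs of radius $(1+JK)\varepsilon=\alpha^ne^{o(n)}$ centered at
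the points of $E$ cover $[0,1]$. The sum of their diameters is therefore at
least $1$, and \eqref{eqcount} yields
$$1\leq(\alpha\beta^D)^ne^{o(n)}.$$
Letting $n\to\infty$ we obtain $\alpha\beta^D\geq1$. This proves Proposition
\ref{prop}, and with it Theorems \ref{thmain} and~\ref{thunif}. \qed

\end{document}
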